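\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Wr}{W_{\mathrm r}}
\newcommand{\LL}{L_K^{q_1}+L_K^{q_2}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Necessary and sufficient conditions for compactness in weighted Sobolev spaces of radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<N$, let $V(r),K(r)\ge 0$ be arbitrary measurable functions, and set
\[
W=\Big\{u\in D^{1,p}(\R^N):\int_{\R^N}V(|x|)|u|^p\,dx<\infty\Big\},\qquad
L_K^q=L^q(\R^N,K(|x|)\,dx).
\]
For all $0<q_1\le q_2<\infty$ we give explicit conditions on $V$ and $K$ which are necessary and sufficient for the radial subspace of $W$ to embed continuously, or compactly, into $\LL$. We do the same for the whole of $W$, and we prove a capacitary criterion valid for nonradial potentials. We also characterize the weak continuity of integral functionals of arbitrary growth on the radial subspace, and we find the exact set of exponents allowed by the power type hypotheses of Badiale, Guida and Rolando.
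\end{abstract}

\section{Introduction}

This paper deals with the functional setting of the equation
\begin{equation}\label{EQ}
-\triangle_p u+V(|x|)|u|^{p-2}u=K(|x|)f(u)\quad\text{in }\R^N,
\end{equation}
where $1<p<N$ and the potentials $V,K\ge0$ may vanish or be singular. Its energy space is
\[
W:=\{u\in D^{1,p}(\R^N):\|u\|<\infty\},\qquad
\|u\|^p:=\int_{\R^N}\big(|\nabla u|^p+V|u|^p\big)\,dx,
\]
and radial solutions are sought in the radial subspace $\Wr$. For $p=2$ these are the spaces $H^1_V$ and $H^1_{V,\mathrm r}$ of \cite{BGR1} (see the Appendix). If the primitive of $f$ behaves like
\[
\Phi(t):=\min\{t^{q_1},t^{q_2}\},\qquad q_1\le q_2,
\]
then the variational treatment of (\ref{EQ}) rests on the compactness of the embedding
\begin{equation}\label{EMB}
\Wr\hookrightarrow \LL
\end{equation}
(see \cite{BPR,BGR2}). The choice $q_1=q_2=q$ gives the single space $L_K^q$.

Sufficient conditions for a compact embedding into $L_K^q$ were found by Su, Wang and Willem \cite{SWW} and Su and Tian \cite{ST}, who compare the potentials with powers, and by Bonheure and Mercuri \cite{BM}, who compare them with Hardy--Dieudonn\'e functions. After the work \cite{BPR} on the case $V=0$, Badiale, Guida and Rolando \cite[Theorem 2.1]{BGR1} proved for $p=2$ that (\ref{EMB}) is compact if
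\begin{equation}\label{S}
\lim_{R\to0^+}\mathcal S_0(q',R)=\lim_{R\to+\infty}\mathcal S_\infty(q'',R)=0,\qquad \{q',q''\}=\{q_1,q_2\}.
\end{equation}
Here $\mathcal S_0(q,R)$ and $\mathcal S_\infty(q,R)$ are the suprema of $\int_{B_R}K|u|^q\,dx$ and $\int_{B_R^c}K|u|^q\,dx$ over the unit sphere of $\Wr$. They showed that (\ref{S}) is necessary when $K(|\cdot|)\in L^1(B_1)$ and $q'\le q''$, and they verified it for certain ranges of exponents when $K\le Cr^\alpha V^\beta$ near zero and near infinity. This scheme was later carried over to every $p$ \cite{BGRp}, to weights on the gradient \cite{BGRA} and to fractional spaces \cite{BRS}. Further sufficient conditions appear in \cite{APS}. Sharp results are available for power weights \cite{Rabier} and for rearrangement invariant norms \cite{Mihula}. To our knowledge, however, the potentials for which (\ref{EMB}) is compact have not been identified.

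We identify them here, for all exponents and assuming only that $V$ and $K$ are measurable (Theorem \ref{THM:sum}). The answer is expressed through a length $\delta(r)$, obtained by averaging $V$, and through the integrals of $K$ over annuli of width $\delta(r)$. It takes three forms according to the position of $p$ with respect to $q_1$ and $q_2$. The least expected one occurs for $q_1<p\le q_2$, where a function built from $q_1$ must be integrable over the superlevel sets of a function built from $p$ and $q_2$. All three forms derive from one criterion for nonlinearities of arbitrary growth (Theorem \ref{THM:F}).

We also obtain a substitute for (\ref{S}) which is always necessary and sufficient and requires no symmetry (Theorem \ref{THM:gen}). It shows that the two exponents are tied to the large and the small values of the functions, rather than to the origin and infinity. The distinction matters: (\ref{EMB}) can be compact although $\mathcal S_0(q,R)=\infty$ for all $q$ and $R$ (Example \ref{EX:osc}). For radial potentials we make this criterion explicit on the whole space $W$ as well (Theorem \ref{THM:full}). Finally, we determine exactly which exponents are allowed by the power type hypotheses of \cite{BGR1,BGRp} (Theorem \ref{THM:pow}).

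Several of our tools are classical. The function $\delta$ is a version of Otelbaev's function, and Lemma \ref{LEM:Hardy} is a version of his inequality \cite{MO}. Criteria for one-dimensional embeddings into a \emph{single} Lebesgue space are known from \cite{MO,Oinarov,PS,Maz06}. The truncation method and the isocapacitary function are due to Maz'ya \cite{Maz}; see \cite{MN} for $L^q$ with $q<p$, and \cite{CM} for Orlicz targets on irregular domains. Accordingly, for $q_1=q_2$, Theorems \ref{THM:gen} and \ref{THM:sum} should be regarded as forms of known criteria. Related Hardy inequalities in Orlicz classes are studied in \cite{BK,Lai}. The discrete step in the proof of Theorem \ref{THM:F} follows the theory of superposition operators on sequence spaces \cite{Shragin,DZ}. We prove everything that we need from these sources.

The results are stated in Section \ref{SEC:main} and illustrated in Section \ref{SEC:ex}. Section \ref{SEC:gen} contains the proof of the general criterion, and Section \ref{SEC:rad} the proofs of the explicit ones. Two auxiliary verifications are left to the Appendix.

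\begin{notations}
The following conventions are used throughout.

\noindent$\bullet$ $B_R:=\{x\in\R^N:|x|<R\}$, $d\mu:=K\,dx$, $0\cdot\infty:=0$ and $V^0:=1$. A radial function is identified with its profile on $(0,+\infty)$.

\noindent$\bullet$ $\LL$ carries the norm (a quasinorm if $q_1<1$)
\[
\|u\|_{q_1,q_2}:=\inf_{u=u_1+u_2}\max\big\{\|u_1\|_{L_K^{q_1}},\|u_2\|_{L_K^{q_2}}\big\}.
\]
By \emph{embedding} we mean the natural map, which is injective if $K>0$.

\noindent$\bullet$ $\sigma_i:=p/(p-q_i)$ if $q_i<p$, and $\sigma_i:=\infty$ if $q_i\ge p$.

\noindent$\bullet$ $c,C$ are positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Weak convergence is written $\rightharpoonup$.
\end{notations}

\section{Main results}\label{SEC:main}

We fix $1<p<N$ and $0<q_1\le q_2<\infty$. The only standing hypothesis is:
\begin{itemize}
\item[$(\mathbf{VK})$] $V:\R^N\to[0,+\infty]$ and $K:\R^N\to[0,+\infty)$ are measurable.
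\end{itemize}
Let $X$ be a closed subspace of $W$ such that $|u|\in X$ and $\min\{u,1\}\in X$ for all $u\in X$. Examples are $W$, $\Wr$ and the functions invariant under a subgroup of $O(N)$. For $t,R>0$ put $Z_R:=\{|x|>R\}\cup\{K>R\}$ and
\[
\M(t):=\sup_{u\in X,\,\|u\|\le t}\mu(\{|u|\ge1\}),\qquad
\M_R(t):=\sup_{u\in X,\,\|u\|\le t}\mu(\{|u|\ge1\}\cap Z_R).
\]

\begin{thm}\label{THM:gen}
Assume $(\mathbf{VK})$ and set $b_j:=\Phi(2^j)\M(2^{-j})$ for $j\in\mathbb Z$.
\begin{itemize}
\item[(i)] $X$ is continuously embedded into $\LL$ if and only if
\begin{equation}\label{M1}
(b_j)_{j\ge0}\in\ell^{\sigma_1}\quad\text{and}\quad (b_j)_{j\le0}\in\ell^{\sigma_2}.
\end{equation}
\item[(ii)] The embedding is compact if and only if (\ref{M1}) holds together with
\begin{equation}\label{M2}
\lim_{|j|\to\infty}b_j=0\quad\text{and}\quad \lim_{R\to+\infty}\M_R(t)=0\ \text{ for every }t>0.
\end{equation}
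\end{itemize}
\end{thm}

The terms $b_j$ with $j\ge0$ involve only $q_1$, and those with $j\le 0$ only $q_2$. So the conditions on the two exponents are independent of each other, whatever the potentials.

For the remaining results we take $V=V(r)$ and $K=K(r)$ radial. Define
\[
\delta(r):=\sup\Big\{t\in\Big[0,\frac r2\Big]:\ t^{p-1}\int_{r-t}^{r+t}V(s)\,ds\le1\Big\},\qquad \Omega:=\{r>0:\delta(r)>0\}.
\]
Thus $\Omega$ is the open set of points near which $V$ is integrable, and $\Omega=(0,+\infty)$ if $V\in L^1_{\mathrm{loc}}((0,+\infty))$. For $r\in\Omega$ let $A_r:=\{x\in\R^N:\big||x|-r\big|<\delta(r)/2\}$ and
\[
m(r):=\Big(\frac{\delta(r)^{p-1}}{r^{N-1}}\Big)^{1/p},\qquad
k(r):=\int_{A_r}K(|x|)\,dx,\qquad \kappa_q(r):=k(r)\,m(r)^q .
\]
We shall see that $m(r)$ is, up to constants, the largest value at $r$ of a function in the unit ball of $\Wr$.

\begin{thm}\label{THM:sum}
Let $V,K$ be radial and satisfy $(\mathbf{VK})$. Put $\kappa:=\min\{\kappa_{q_1},\kappa_{q_2}\}$. If $\kappa$ is not bounded on $\Omega$, then $\Wr$ is not continuously embedded into $\LL$. If $\kappa$ is bounded, the following holds.
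\begin{itemize}
\item[(a)] Let $p\le q_1$. The embedding (\ref{EMB}) is continuous. It is compact if and only if $\{\kappa>\lambda\}$ is relatively compact in $\Omega$ for every $\lambda>0$.
\item[(b)] Let $q_1<p\le q_2$. The embedding is continuous if and only if
\begin{equation}\label{mixed}
\int_{\{\min\{\kappa_p,\kappa_{q_2}\}>\lambda\}}\kappa(r)^{\sigma_1}\,\frac{dr}{\delta(r)}<\infty
\end{equation}
for some $\lambda>0$. It is compact if and only if (\ref{mixed}) holds for every $\lambda>0$.
\item[(c)] Let $q_2<p$. The embedding is continuous if and only if it is compact, and this happens if and only if
\[
\int_\Omega\min\big\{\kappa_{q_1}(r)^{\sigma_1},\kappa_{q_2}(r)^{\sigma_2}\big\}\,\frac{dr}{\delta(r)}<\infty .
\]
\end{itemize}
\end{thm}

When $\Omega=(0,+\infty)$, the condition in (a) says that $\kappa$ vanishes at zero and at infinity.

Theorem \ref{THM:sum} will be deduced from a result with no growth hypothesis. Let $F:(0,+\infty)\times[0,+\infty)\to[0,+\infty)$ be measurable in the first variable, continuous and nondecreasing in the second, with $F(r,0)=0$. For $\lambda,T>0$ and $r\in\Omega$ set
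\[
\Theta_{\lambda,T}(r):=\sup_{0\le t\le T}\Big(\int_{A_r}F\big(|x|,t\,m(r)\big)\,dx-\lambda t^p\Big).
\]

\begin{thm}\label{THM:F}
Let $V$ be radial and as in $(\mathbf{VK})$, and let $\Psi_F(u):=\int_{\R^N}F(|x|,|u|)\,dx$.
\begin{itemize}
\item[(i)] $\Psi_F$ is bounded on the bounded subsets of $\Wr$ if and only if for every $T>0$ there is $\lambda>0$ such that
\begin{equation}\label{Theta}
\int_\Omega\Theta_{\lambda,T}(r)\,\frac{dr}{\delta(r)}<\infty.
\end{equation}
\item[(ii)] $\Psi_F$ is finite and sequentially weakly continuous on $\Wr$ if and only if (\ref{Theta}) holds for all $\lambda,T>0$.
\end{itemize}
\end{thm}

\begin{rem}
These theorems also cover a weight on the gradient. Let $\omega(r)>0$ be continuous, and suppose that $\tau(r):=\int_r^\infty(\omega(s)s^{N-1})^{-1/(p-1)}ds$ is finite for $r>0$, with $\tau(0^+)=\infty$. This is the case in \cite{BGRA}. Define $y=y(r)$ by $\frac{p-1}{N-p}\,y^{-(N-p)/(p-1)}=\tau(r)$. Then $\int\omega|u_r|^pr^{N-1}dr=\int|u_y|^py^{N-1}dy$. So the problem for radial functions vanishing at infinity reduces to ours, with both potentials multiplied by $(r/y)^{N-1}dr/dy$.
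\end{rem}

We next drop the symmetry of the functions, keeping that of the potentials. For $t>0$ let $\delta_t,m_t,k_t$ be the functions $\delta,m,k$ obtained with $V+t^{-p^2/(N-p)}$ in place of $V$. The set $\Omega$ is unchanged. Put
\[
\mathcal N(t):=\sup\Big\{\int_E k_t\,\frac{dr}{\delta_t}:\ E\subseteq\Omega\text{ measurable},\ \int_E m_t^{-p}\,\frac{dr}{\delta_t}\le t^p\Big\}.
\]
This supremum is computed by placing $E$ where $k_tm_t^p$ is largest. Define $\mathcal N_R$ in the same way, with $K\mathbf 1_{Z_R}$ in place of $K$.

\begin{thm}\label{THM:full}
Let $V,K$ be radial and satisfy $(\mathbf{VK})$, and let $X=W$. There is $C=C(N,p)$ such that $\M(t)\le C\mathcal N(t)$ and $\mathcal N(t)\le C\M(Ct)$ for all $t>0$. Consequently, Theorem \ref{THM:gen} holds for $X=W$ with $\mathcal N,\mathcal N_R$ in place of $\M,\M_R$.
\end{thm}

Our last result concerns power type hypotheses. For $z\in\{0,\infty\}$ fix $\alpha_z\in\R$, $\beta_z\in[0,1]$ and $\gamma_z\in\R$, with $\gamma_\infty\le p\le\gamma_0$, and consider the assumption
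\begin{itemize}
\item[$(\mathbf H)$] $K\in L^1_{\mathrm{loc}}((0,+\infty))$ and, for $z=0,\infty$ and almost every $r$ near $z$,
\[
K(r)\le Cr^{\alpha_z}V(r)^{\beta_z},\qquad V(r)+r^{-p}\ge c\,r^{-\gamma_z}.
\]
\end{itemize}
The second inequality is no restriction when $\gamma_z=p$. Set
\[
\nu_*(\gamma):=\frac{N-\gamma}{p},\qquad \nu_{**}(\gamma):=\frac{p(N-1)-(p-1)\gamma}{p^2},
\]
\[
e_z(q;\gamma,\nu):=\alpha_z+(1-\beta_z)\gamma-(q-p)\nu,\qquad
e_z(q):=\begin{cases}e_z(q;\gamma_z,\nu_*(\gamma_z))&\text{if }q\le p,\\ e_z(q;\gamma_z,\nu_{**}(\gamma_z))&\text{if }q\ge p,\end{cases}
\]
and define the intervals
\[
\mathcal I_0:=\{q>0:q\ge p\beta_0,\ e_0(q)>0\},\qquad
\mathcal I_\infty:=\{q>0:q\ge p\beta_\infty,\ e_\infty(q)<0\}.
\]

\begin{thm}\label{THM:pow}
The embedding (\ref{EMB}) is compact for all radial $V,K$ satisfying $(\mathbf{VK})$ and $(\mathbf H)$ if and only if $[q_1,q_2]$ meets both $\mathcal I_0$ and $\mathcal I_\infty$.
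\end{thm}

\begin{rem}
The zeros of the two affine functions which make up $e_z$ are the exponents $q_*$ and $q_{**}$ of \cite{BGR1,BGRp}. The ranges found in \cite[Theorems 2.2, 2.3, 2.5, 2.7]{BGR1} and in \cite{BGRp} are the sets $\{q\in\mathcal I_z:q>\max\{1,p\beta_z\}\}$. Theorem \ref{THM:pow} adds the endpoint $p\beta_z$ and the exponents $q\le1$, and asks only for local integrability of $K$. It also shows that any further gain must use more information than $(\mathbf H)$, as Theorem \ref{THM:sum} does.
\end{rem}

\section{Examples}\label{SEC:ex}

For potentials which do not oscillate, the averages in Theorem \ref{THM:sum} can be removed. Let $U(r):=V(r)+r^{-p}$ be finite, and suppose that $U$ and $K$ change by at most a fixed factor on each interval $|s-r|\le\frac12U(r)^{-1/p}$. Then $\delta\asymp U^{-1/p}$ and $k\asymp r^{N-1}\delta K$ (see the Appendix). Hence
\begin{equation}\label{regular}
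m\asymp r^{-\frac{N-1}p}U^{-\frac{p-1}{p^2}},\qquad
\kappa_q\asymp\frac KU\,m^{q-p},\qquad
\frac{\kappa_{q_i}^{\sigma_i}}{\delta}\asymp\Big(\frac{K}{U^{q_i/p}}\Big)^{\sigma_i}r^{N-1},
\end{equation}
the last relation being meant for $q_i<p$. If the supposition holds for small $r$, so does (\ref{regular}).

In the first two examples we prescribe the potentials for $r<1/2$, and take $V=0$ and $K=e^{-r}$ elsewhere. Every $\kappa_q$ is then locally bounded and decays exponentially at infinity, so only the origin matters.

\begin{exa}
Let $p=2$, $V=e^{1/r}$ and $K=e^{b/r}$ with $b>0$. By (\ref{regular}),
\[
\kappa_q\asymp r^{-(N-1)(q-2)/2}\,e^{(4b-2-q)/(4r)},\qquad K/U^{q/2}\asymp e^{(2b-q)/(2r)}.
\]
Parts (a) and (c) of Theorem \ref{THM:sum} show that $\Wr\hookrightarrow L_K^q$ is compact exactly for
\[
q\ge2b\quad\text{if }b<1,\qquad\qquad q>4b-2\quad\text{if }b\ge1.
\]
The same singularities are considered in \cite[Example 3.4]{BGR1} for $b\le1$, where they lead to the sufficient condition $q>\max\{1,2b\}$.
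\end{exa}

\begin{exa}
Let $V=r^{-N}|\log r|^{-a}$ and $K=r^{-N}|\log r|^{-b}$ with $a,b\in\R$. Assumption $(\mathbf H)$ forces $\gamma_0\le N$ and $\alpha_0\le-(1-\beta_0)N$. Thus $\mathcal I_0$ is empty, and power type estimates give nothing. Let $q_1<p\le q_2$. As $r\to0^+$ we have $m\to\infty$, $\kappa=\kappa_{q_1}\to0$ and
\[
\min\{\kappa_p,\kappa_{q_2}\}\asymp|\log r|^{a-b},\qquad
\frac{\kappa^{\sigma_1}}\delta\asymp\frac1r\,|\log r|^{-\frac{pb-q_1a}{p-q_1}}.
\]
By Theorem \ref{THM:sum}(b), the embedding (\ref{EMB}) is compact if and only if
\[
b>a\qquad\text{or}\qquad p(b-1)>q_1(a-1).
\]
Continuity is characterized by the same alternative, with $b\ge a$ in place of $b>a$.
\end{exa}

\begin{exa}\label{EX:osc}
Let $q_1<q_2$, $r_n:=8^{-n}$ for $n\ge1$, and $\gamma>p(N-1)/(p-1)$, so that $\nu_{**}(\gamma)<0$. Let $V=r_n^{-\gamma}$ on $[r_n,2r_n]$ and $V=0$ elsewhere. At $s_n:=3r_n/2$ and $s_n':=4r_n$ we have $\delta(s_n)\asymp r_n^{\gamma/p}$ and $\delta(s'_n)=2r_n$. Hence $m(s_n)\to0$ and $m(s_n')\to\infty$, both geometrically. Choose a continuous $g(r)>0$ such that $g(|\cdot|)$ is integrable on $\R^N$ and has integral at least $n^{-2}$ over each of $A_{s_n}$ and $A_{s'_n}$. Put $K:=g/\Phi(m)$.

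By (\ref{pointwise}) below, $K\Phi(|u|)\le Cg$ on the unit ball of $\Wr$. So (\ref{EMB}) is compact, by dominated convergence and Lemma \ref{LEM:modular}. On the other hand, for large $n$,
\[
\kappa_q(s_n)\ge c\,n^{-2}m(s_n)^{q-q_2},\qquad \kappa_q(s'_n)\ge c\,n^{-2}m(s'_n)^{q-q_1}.
\]
For every $q$ one of these sequences diverges. The test functions of Lemma \ref{LEM:cells}(ii) then give $\mathcal S_0(q,R)=\infty$ for all $q,R>0$. Thus condition (\ref{S}) fails for every choice of exponents.
\end{exa}

\section{Proof of Theorem \ref{THM:gen}}\label{SEC:gen}

Write $\Psi(u):=\int\Phi(|u|)\,d\mu$. We shall use the elementary inequalities
\[
\theta^{q_1}\Phi(t)\le\Phi(\theta t)\le\theta^{q_2}\Phi(t)\quad(\theta\ge1),\qquad
\Phi(s+t)\le2^{q_2}\big(\Phi(s)+\Phi(t)\big).
\]
The space $X$ is reflexive, being a closed subspace of a product of $L^p$ spaces. By Rellich's theorem, a weakly convergent sequence has a subsequence which converges almost everywhere to the same limit. In particular, a bounded sequence tending to zero almost everywhere tends to zero weakly.

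\begin{lem}\label{LEM:modular}
The embedding of $X$ into $\LL$ is continuous if and only if $\Psi$ is bounded on the unit ball, or equivalently on all bounded sets. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] the embedding is compact;
\item[(2)] $\Psi$ is finite on $X$, and $\Psi(u_n)\to0$ whenever $u_n\rightharpoonup0$;
\item[(3)] $\Psi$ is finite on $X$, and $\Phi(|u_n|)\to\Phi(|u|)$ in $L^1(\mu)$ whenever $u_n\rightharpoonup u$.
\end{itemize}
\end{lem}

\begin{proof}
The splitting $u=u\mathbf 1_{\{|u|>1\}}+u\mathbf 1_{\{|u|\le1\}}$ and the bound $\Phi(s+t)\le2^{q_2}(s^{q_1}+t^{q_2})$ give
\[
\|u\|_{q_1,q_2}\le\max_{i=1,2}\Psi(u)^{1/q_i},\qquad
\Psi(u)\le2^{q_2}\big(\|u\|_{q_1,q_2}^{q_1}+\|u\|_{q_1,q_2}^{q_2}\big).
\]
This proves the first claim and, by reflexivity, that (2) implies (1). If $u_n\rightharpoonup0$, then by Fatou's lemma zero is the only possible limit of a subsequence in $\LL$. So (1) implies (2). Finally, (2) implies (3) by the generalized dominated convergence theorem, since $\Phi(|u_n|)\le2^{q_2}(\Phi(|u_n-u|)+\Phi(|u|))$. The converse is obvious.
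\end{proof}

To a nonnegative sequence $(a_j)_{j\in\mathbb Z}$ with $\sum a_j^p\le1$ we associate its \emph{envelope}
\[
c_j:=\max\Big\{2^{-|j|/2},\ \sup_i2^{-|i-j|/2}a_i\Big\}.
\]
It satisfies
\begin{equation}\label{envelope}
a_j\le c_j\le1=c_0,\qquad 2^{-1/2}\le\frac{c_{j+1}}{c_j}\le2^{1/2},\qquad \sum_jc_j^p\le C(p).
\end{equation}
We put $q(j):=q_1$ for $j\ge0$ and $q(j):=q_2$ for $j<0$. We also note that, for finitely many $v_j\in X$,
\begin{equation}\label{max}
\max_j|v_j|\in X\quad\text{and}\quad\big\|\max_j|v_j|\big\|^p\le\sum_j\|v_j\|^p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM:gen}]
\emph{Sufficiency.} Assume (\ref{M1}) and let $u\in X$, $\|u\|\le1$. The functions
\[
u^{(j)}:=\min\{|u|,2^{j+1}\}-\min\{|u|,2^j\}
\]
belong to $X$, are nonnegative and add up to $|u|$. Their gradients are carried by disjoint sets. Hence $a_j:=\|u^{(j)}\|$ satisfies $\sum a_j^p\le1$. Let $(c_j)$ be the envelope and $t_j:=2^{-j}c_j$. Since $u^{(j)}=2^j$ where $|u|\ge2^{j+1}$, we have $\mu(\{|u|\ge2^{j+1}\})\le\M(t_j)$.

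By (\ref{envelope}), $t_0=1$ and $t_{j+1}\le2^{-1/2}t_j$. In particular $\Phi(2^j)=c_j^{q(j)}\Phi(1/t_j)$. Define the integer $i(j)$ by $2^{-i(j)-1}<t_j\le2^{-i(j)}$. Then
\[
\int_{\{2^{j+1}\le|u|<2^{j+2}\}}\Phi(|u|)\,d\mu\le4^{q_2}\Phi(2^j)\M(t_j)\le8^{q_2}c_j^{q(j)}\,b_{i(j)}.
\]
The map $j\mapsto i(j)$ takes each value at most twice. For $n\ge0$ we have $i(j)\ge n$ if $j\ge2n$, and $i(j)\le-n$ if $j\le-2n$. We sum over $|j|\ge2n$, using H\"older's inequality where $q(j)<p$ and $c_j^{q(j)}\le c_j^p$ otherwise. This gives
\begin{equation}\label{tails}
\int_{\{|u|\ge2^{2n+1}\}\cup\{|u|<2^{-2n+2}\}}\Phi(|u|)\,d\mu\le C\varepsilon_n,
\end{equation}
where $\varepsilon_n:=\|(b_i)_{i\ge n}\|_{\ell^{\sigma_1}}+\|(b_i)_{i\le-n}\|_{\ell^{\sigma_2}}$. The case $n=0$ proves continuity.

Assume also (\ref{M2}), so that $\varepsilon_n\to0$. Let $u_l\rightharpoonup0$. By scaling and passing to subsequences, we may suppose that $\|u_l\|\le1$ and $u_l\to0$ almost everywhere. By (\ref{tails}),
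\[
\Psi(u_l)\le C\varepsilon_n+\Phi(4^{n+1})\Big(\M_R(4^n)+\mu\big(\{|u_l|\ge4^{-n}\}\setminus Z_R\big)\Big).
\]
The complement of $Z_R$ has finite $\mu$-measure, so the last term vanishes as $l\to\infty$. Letting next $R\to\infty$ and then $n\to\infty$, we get $\Psi(u_l)\to0$. Hence the embedding is compact.

\smallskip
\emph{Necessity.} Assume that the embedding is continuous. Then $\M$ is finite, because $\mu(\{|u|\ge1\})\le\Psi(u)$. Choose $w_j\in X$ with $\|w_j\|\le2^{-j}$ such that $E_j:=\{|w_j|\ge1\}$ satisfies $\mu(E_j)\ge\frac12\M(2^{-j})$.

Let $(a_j)$ be any nonnegative sequence with $\sum a_j^p\le1$, let $(c_j)$ be its envelope, and put $h_j:=2^jc_j$. Then $h_0=1$ and $h_{j+1}\ge2^{1/2}h_j$. It follows that
\[
\Phi(h_j)=c_j^{q(j)}\Phi(2^j)\quad\text{and}\quad\Phi(h_{j+1})\ge2^{q_1/2}\Phi(h_j).
\]
By (\ref{max}), $v:=\max_{|j|\le n}h_j|w_j|$ has $\|v\|^p\le C(p)$. Summing a geometric series gives $\sum_{|j|\le n}\Phi(h_j)\mathbf 1_{E_j}\le C\Phi(v)$. Therefore
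\[
\sum_{|j|\le n}a_j^{q(j)}b_j\le2\sum_{|j|\le n}\Phi(h_j)\mu(E_j)\le C\Psi(v)\le C,
\]
uniformly in $n$ and $(a_j)$. Condition (\ref{M1}) follows by duality where $q_i<p$, and by taking sequences with one nonzero term where $q_i\ge p$.

Now let the embedding be compact. By Lemma \ref{LEM:modular}, the set $G_t:=\{\Phi(|u|):u\in X,\ \|u\|\le t\}$ is compact in $L^1(\mu)$. The sets $Z_R$ decrease to the empty set, so
\[
\M_R(t)\le\sup_{g\in G_t}\int_{Z_R}g\,d\mu\to0.
\]
Moreover $b_j=\sup_{g\in G_1}s\,\mu(\{g\ge s\})$ with $s=\Phi(2^j)$. For a fixed $g_0\in G_1$, dominated convergence gives $s\,\mu(\{g_0\ge s\})\to0$ as $s\to0^+$ and as $s\to+\infty$. The convergence is uniform on the compact set $G_1$, because
\[
s\,\mu(\{g\ge s\})\le s\,\mu(\{g_0\ge s/2\})+2\|g-g_0\|_{L^1(\mu)}.
\]
Hence $b_j\to0$ as $|j|\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{THM:sum}--\ref{THM:pow}}\label{SEC:rad}

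In this section the potentials are radial. In the two lemmas below, the constants depend only on $N$ and $p$. Every $u\in\Wr$ is locally absolutely continuous on $(0,+\infty)$. It vanishes outside $\Omega$, since $V$ is integrable near any point where $u\ne0$. We also have
\begin{equation}\label{delta}
\delta(r)^{p-1}\int_{r-\delta(r)}^{r+\delta(r)}V\,ds\le1\qquad\text{and}\qquad|\delta(r)-\delta(r')|\le|r-r'|.
\end{equation}
The first inequality follows from monotone convergence. The second holds because $t=\delta(r)-|r-r'|$, when positive, is admissible in the definition of $\delta(r')$.

\begin{lem}\label{LEM:Hardy}
Every $u\in\Wr$ satisfies $\displaystyle\int_\Omega\frac{|u|^p}{\delta^p}\,r^{N-1}dr\le C\|u\|^p$.
\end{lem}

\begin{proof}
The functions $\delta$ associated with $\min\{V,n\}$ decrease to the one associated with $V$. By monotone convergence we may thus assume that $V$ is bounded. Put $v:=r^{(N-1)/p}u$. Hardy's inequality in $\R^N$ gives
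\[
\int_0^\infty\big(|v'|^p+r^{-p}|v|^p+V|v|^p\big)\,dr\le C\|u\|^p.
\]
In particular $v(0^+)=0$, and we extend $v$ and $V$ by zero to $\R$. It remains to bound the integral of $|v/\delta|^p$ over $\{\delta(r)<r/2\}$.

Call a dyadic interval $Q$ \emph{heavy} if $|Q|^{p-1}\int_QV\,ds>1/2$. As $V$ is bounded, the lengths of heavy intervals are bounded below. So each heavy interval contains a minimal one, and the minimal ones are pairwise disjoint. Define
\[
g:=|v'|+\sum_{Q\text{ minimal}}\frac{\inf_Q|v|}{|Q|}\,\mathbf 1_Q.
\]
Since $|Q|^{1-p}\inf_Q|v|^p\le2\int_QV|v|^p\,ds$ for heavy $Q$, we have $\|g\|_{L^p(\R)}\le C\|u\|$.

Let $\delta=\delta(r)<r/2$. By continuity, the first relation in (\ref{delta}) is an equality. Cover $(r-\delta,r+\delta)$ by at most two dyadic intervals which meet it and have length in $[2\delta,4\delta)$. One of them is heavy. Hence $(r-5\delta,r+5\delta)$ contains a minimal heavy interval $Q$, and
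\[
|v(r)|\le\inf_Q|v|+\int_{r-5\delta}^{r+5\delta}|v'|\,ds\le\int_{r-5\delta}^{r+5\delta}g\,ds\le10\,\delta\,Mg(r),
\]
where $M$ is the Hardy--Littlewood maximal operator. As $M$ is bounded on $L^p(\R)$, the lemma follows.
\end{proof}

We now measure lengths in $\Omega$ by $dr/\delta(r)$. By (\ref{delta}) and $\delta\le r/2$, each component of $\Omega$ has infinite length at both ends. We divide it into consecutive half-open intervals $J$ of length $1/4$, called \emph{cells}. Each cell is relatively compact in $\Omega$, and each compact subset of $\Omega$ meets finitely many cells. Let $J^*$ be the union of $J$ with the three cells on either side of it.

On each component, $\log\delta$ and $\log r$ are $1$-Lipschitz for this metric. So $\delta$, $r$ and $m$ change by a bounded factor on $J^*$, and the Euclidean length of $J$ is comparable to $\delta$ there. By (\ref{delta}), the endpoints of $I(r):=\{s:|s-r|<\delta(r)/2\}$ lie at distance between $\log\frac32$ and $\log2$ from $r$. Since $\frac14<\log\frac32$ and $\log2<\frac34$, we get
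\begin{equation}\label{inclusions}
J\subseteq I(r)\subseteq J^*\qquad\text{for all }r\in J.
\end{equation}
Fix a point $r_J$ in each cell and write $m_J:=m(r_J)$.

\begin{lem}\label{LEM:cells}
There is $C_0=C_0(N,p)$ with the following properties.
\begin{itemize}
\item[(i)] Every $u\in\Wr$ satisfies $\sum_Jm_J^{-p}\sup_J|u|^p\le C_0^p\|u\|^p$.
\item[(ii)] For every $r\in\Omega$ there is $\phi_r\in\Wr$ such that $0\le\phi_r\le m(r)$, $\phi_r=m(r)$ on $I(r)$ and $\|\phi_r\|\le C_0$. It is supported within distance $\log4$ of $r$ in the metric $dr/\delta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\sup_J|u|^p\le C\big(|J|^{-1}\int_J|u|^p\,dr+|J|^{p-1}\int_J|u'|^p\,dr\big)$, where $|J|$ is the Euclidean length. Hence
\[
m_J^{-p}\sup_J|u|^p\le C\int_J\big(\delta^{-p}|u|^p+|u'|^p\big)r^{N-1}dr.
\]
Sum over $J$ and use Lemma \ref{LEM:Hardy}.

(ii) Let $\phi_r(s)$ equal $m(r)$ on $I(r)$, vanish for $|s-r|\ge\frac34\delta(r)$, and be affine in between. By (\ref{delta}) it has the stated support, and $\|\phi_r\|^p\le Cr^{N-1}m(r)^p\delta(r)^{1-p}=C$.
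\end{proof}

Part (i) contains the pointwise estimate
\begin{equation}\label{pointwise}
|u(r)|\le C\,m(r)\|u\|\qquad(u\in\Wr,\ r\in\Omega).
\end{equation}
In particular, weak convergence in $\Wr$ implies pointwise convergence.

\begin{proof}[Proof of Theorem \ref{THM:F}]
The function $\Theta_{\lambda,T}$ is lower semicontinuous by Fatou's lemma, hence measurable. Put
\[
f_J(t):=\int_{\{|x|\in J\}}F(|x|,t\,m_J)\,dx,\qquad
\theta_J(\lambda,T):=\sup_{0\le t\le T}\big(f_J(t)-\lambda t^p\big)\ge0 .
\]
By (\ref{inclusions}), there is $C_1=C_1(N,p)\ge1$ such that, for $r\in J$,
\[
\theta_J\big(C_1^p\lambda,\,T/C_1\big)\le\Theta_{\lambda,T}(r)\le\sum_{J'\subseteq J^*}\theta_{J'}\big(\lambda/(7C_1^p),\,C_1T\big).
\]
Since $\int_Jdr/\delta=1/4$, it suffices to prove the theorem with (\ref{Theta}) replaced by the condition $\sum_J\theta_J(\lambda,T)<\infty$.

\smallskip
\emph{Sufficiency.} Let $\|u\|\le T/C_0$ and $a_J:=m_J^{-1}\sup_J|u|$. By Lemma \ref{LEM:cells}(i), $\sum a_J^p\le T^p$. So every family $\mathcal F$ of cells satisfies
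\begin{equation}\label{family}
\sum_{J\in\mathcal F}\int_{\{|x|\in J\}}F(|x|,|u|)\,dx\le\sum_{J\in\mathcal F}f_J(a_J)\le\sum_{J\in\mathcal F}\theta_J(\lambda,T)+\lambda T^p .
\end{equation}
This proves sufficiency in (i). For (ii), let $u_n\rightharpoonup u$ and choose $T$ with $\|u_n\|,\|u\|\le T/C_0$. The right hand side of (\ref{family}) becomes arbitrarily small if we first take $\lambda$ small and then let $\mathcal F$ omit a large finite set of cells. On each omitted cell the integrals of $F(|x|,|u_n|)$ converge to that of $F(|x|,|u|)$, by dominated convergence, because $f_J(T)<\infty$. Hence $\Psi_F(u_n)\to\Psi_F(u)$.

\smallskip
\emph{Necessity.} By reflexivity, a finite and sequentially weakly continuous functional is bounded on bounded sets. So in both (i) and (ii), given $T$, the number
\[
B:=\sup\{\Psi_F(u):\|u\|\le2C_0T\}
\]
is finite. Each $\theta_J(\lambda,T)$ is then finite, as $f_J(T)\le\Psi_F(T\phi_{r_J})\le B$.

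Suppose that $\sum_J\theta_J(\lambda,T)=\infty$. For each cell with $\theta_J(\lambda,T)>0$ choose $t_J\in(0,T]$ such that $f_J(t_J)-\lambda t_J^p\ge\frac12\theta_J(\lambda,T)$. Then $f_J(t_J)\ge\lambda t_J^p$ and $\sum f_J(t_J)=\infty$. Enumerate these cells and cut the list into consecutive finite blocks $\mathcal F_1,\mathcal F_2,\dots$, closing a block as soon as its sum of $f_J(t_J)$ reaches $\lambda T^p$. Before the last term of a block, the sum of $t_J^p$ is less than $T^p$. Hence $\sum_{\mathcal F_n}t_J^p\le2T^p$.

By (\ref{max}) and (\ref{inclusions}), the functions $w_n:=\max_{J\in\mathcal F_n}t_J\phi_{r_J}$ satisfy
\[
\|w_n\|\le2C_0T,\qquad\Psi_F(w_n)\ge\sum_{J\in\mathcal F_n}f_J(t_J)\ge\lambda T^p.
\]
This is impossible for $\lambda>B/T^p$, which proves (i). Moreover, each point lies in the supports of finitely many $\phi_{r_J}$, so $w_n\to0$ pointwise and thus weakly. For any $\lambda>0$ this contradicts weak continuity, which proves (ii).
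\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:sum}]
Note that $\kappa=k\,\Phi(m)$ and $\kappa(r)\le\Psi(\phi_r)$. So a continuous embedding forces $\kappa$ to be bounded, which we assume from now on.

Take $F(r,t)=K(r)\Phi(t)$ and write
\[
\Theta_\lambda:=\Theta_{\lambda,1}=\sup_{0\le t\le1}\big(k\,\Phi(tm)-\lambda t^p\big).
\]
The function $\Theta_{\lambda,T}$ is nondecreasing in $T$, and $\Theta_{\lambda,T}\le T^{q_2}\Theta_{\lambda T^{p-q_2}}$ for $T\ge1$. By Lemma \ref{LEM:modular} and Theorem \ref{THM:F}, the embedding is therefore continuous if and only if $\int_\Omega\Theta_\lambda\,dr/\delta<\infty$ for some $\lambda$, and compact if and only if this holds for all $\lambda$. Below, the constants may depend on $\lambda$. We shall use that
\begin{equation}\label{young}
\sup_{t\ge0}\,(at^{q_i}-\lambda t^p)=Ca^{\sigma_i}\qquad\text{for }a\ge0\text{ and }q_i<p.
\end{equation}

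\noindent\emph{Case $p\le q_1$.} Here $k\Phi(tm)\le\kappa t^p$ for $t\le1$, with equality at $t=1$. So $\Theta_\lambda=(\kappa-\lambda)^+$. This gives continuity, and the sufficiency of the condition for compactness. Conversely, suppose that $\kappa(r_n)>\lambda$ along a sequence leaving every compact subset of $\Omega$. Then $\phi_{r_n}\rightharpoonup0$ and $\Psi(\phi_{r_n})>\lambda$, so the embedding is not compact.

\smallskip
\noindent\emph{Case $q_1<p\le q_2$.} Let $\eta:=\min\{\kappa_p,\kappa_{q_2}\}$. Since $\kappa$ is bounded, it is enough to show that
\[
c\min\{1,\kappa^{\sigma_1}\}\,\mathbf 1_{\{\eta>2\lambda\}}\le\Theta_\lambda\le C\kappa^{\sigma_1}\,\mathbf 1_{\{\eta>\lambda\}}.
\]
For $t\le1$ we have $k\Phi(tm)\le\eta t^p$, because $\Phi(s)\le\min\{s^p,s^{q_2}\}$. We also have $k\Phi(tm)\le\kappa t^{q_1}$. With (\ref{young}), these two inequalities give the upper bound.

Now let $\eta>2\lambda$. If $m\le1$, then $\kappa=\kappa_{q_2}=\eta$, and $t=1$ gives $\Theta_\lambda>\lambda$. If $m>1$, then $\kappa=\kappa_{q_1}=\eta\, m^{q_1-p}>2\lambda m^{q_1-p}$. Hence $t:=\min\{1,(\kappa/2\lambda)^{1/(p-q_1)}\}$ satisfies $tm\ge1$. It follows that $k\Phi(tm)=\kappa t^{q_1}\ge2\lambda t^p$. So $\Theta_\lambda\ge\lambda t^p$, which gives the lower bound.

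\smallskip
\noindent\emph{Case $q_2<p$.} The function $\zeta:=\min_i\kappa_{q_i}^{\sigma_i}$ is bounded, as $\kappa$ is. Since $k\Phi(tm)=\min_i\kappa_{q_i}t^{q_i}$, formula (\ref{young}) gives $\Theta_\lambda\le C\zeta$. Define $t$ by
\[
t^p=\min\big\{1,(\kappa_{q_1}/2\lambda)^{\sigma_1},(\kappa_{q_2}/2\lambda)^{\sigma_2}\big\}.
\]
Then $k\Phi(tm)\ge2\lambda t^p$, so $\Theta_\lambda\ge\lambda t^p\ge c\,\zeta$. Thus $\Theta_\lambda\asymp\zeta$ for every $\lambda$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:full}]
Fix $t>0$. In this proof the cells, the numbers $m_J$ and the functions $\phi_r$ are those of the potential $V_t:=V+t^{-p^2/(N-p)}$, and the constants depend only on $N$ and $p$. Put $k_J:=\mu(\{|x|\in J\})$ and $\delta_J:=\delta_t(r_J)$. By (\ref{delta}), $\delta_J\le t^{p/(N-p)}$.

\smallskip
\emph{Upper bound for $\M$.} Let $u\in W$ with $\|u\|\le t$, and put $v:=\min\{(2|u|-1)^+,1\}$. Sobolev's inequality gives
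\[
\int v^p\,dx\le|\{|u|>1/2\}|\le Ct^{Np/(N-p)}.
\]
Hence $\int(|\nabla v|^p+V_tv^p)\,dx\le Ct^p$. Let $\bar v(r)^p$ be the mean of $v^p$ over the sphere $|x|=r$. By H\"older's inequality, $|\bar v'|^p$ is at most the mean of $|\nabla v|^p$, so $\bar v$ obeys the same energy bound. Set $\xi_J:=\sup_J\bar v^p\in[0,1]$. Lemma \ref{LEM:cells}(i) gives $\sum\xi_Jm_J^{-p}\le Ct^p$, while
\[
\mu(\{|u|\ge1\})\le\int v^p\,d\mu=\int\bar v^p\,d\mu\le\sum_J\xi_Jk_J.
\]
Choose $E$ with $\int_{E\cap J}dr/\delta_t=c\,\xi_J$ for all $J$. If $c$ is small, $E$ is admissible in the definition of $\mathcal N(t)$. Since $k_t\ge k_J$ on $J$, we get $\mathcal N(t)\ge c\sum\xi_Jk_J$. Thus $\M(t)\le C\mathcal N(t)$.

\smallskip
\emph{Upper bound for $\mathcal N$.} Let $E$ be admissible, and now set $\xi_J:=\frac12\int_{E\cap J^*}dr/\delta_t\in[0,1]$. By (\ref{inclusions}),
\[
\int_Ek_t\,\frac{dr}{\delta_t}\le2\sum_J\xi_Jk_J,\qquad\sum_J\xi_Jm_J^{-p}\le Ct^p.
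\]
For each $J$, partition the unit sphere into at most $C(r_J/\delta_J)^{N-1}$ measurable sets, each contained in a cap of radius $\delta_J/r_J$. This divides $\{|x|\in J\}$ into pieces $P$. For each piece put $\xi_P:=\xi_J$ and
\[
\psi_P(x):=m_J^{-1}\phi_{r_J}(|x|)\,\chi_P(x/|x|),
\]
where $0\le\chi_P\le1$ equals $1$ on the cap, vanishes outside the doubled cap, and is $(r_J/\delta_J)$-Lipschitz. Then $\psi_P=1$ on $P$, and $\|\psi_P\|^p\le C\delta_J^{N-p}$ by (\ref{delta}). The sum of $\|\psi_P\|^p$ over the pieces of one cell is thus at most $Cm_J^{-p}$. So, for some $C_2=C_2(N,p)$,
\[
\|\psi_P\|^p\le C_2t^p\ \text{ for all }P,\qquad\sum_P\xi_P\|\psi_P\|^p\le C_2t^p.
\]

Take any finite family $\mathcal P$ of pieces, and maximize $\sum_{\mathcal P}y_P\,\mu(P)$ over the polytope
\[
\Big\{y\in[0,1]^{\mathcal P}:\ \sum_{\mathcal P}y_P\|\psi_P\|^p\le C_2t^p\Big\}.
\]
The maximum is attained at a vertex $y$, which has at most one coordinate in $(0,1)$. By (\ref{max}), $w:=\max_{y_P>0}\psi_P$ (or $w:=0$ if $y=0$) has $\|w\|^p\le2C_2t^p$. Moreover $\mu(\{w\ge1\})\ge\sum_{\mathcal P}\xi_P\,\mu(P)$. As $\mathcal P$ is arbitrary, $\sum_J\xi_Jk_J\le\M(Ct)$. Hence $\mathcal N(t)\le2\M(Ct)$.

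\smallskip
Applied to $K\mathbf 1_{Z_R}$, the same bounds relate $\M_R$ and $\mathcal N_R$. Conditions (\ref{M1}) and (\ref{M2}) are unaffected by constant factors and by a shift of the index $j$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:pow}]
\emph{Sufficiency.} Let $U:=V+r^{-p}$. By (\ref{delta}) and $\delta\le r/2$,
\begin{equation}\label{U}
\delta(r)^{p-1}\int_{r-\delta(r)}^{r+\delta(r)}U\,ds\le3.
\end{equation}
Fix $z\in\{0,\infty\}$ and $q\in[q_1,q_2]\cap\mathcal I_z$, and drop the index $z$ from $\alpha,\beta,\gamma$. Near $z$, assumption $(\mathbf H)$ and (\ref{U}) give $\delta\le Cr^{\gamma/p}$, and therefore $m\le Cr^{-\nu_{**}(\gamma)}$.

Let $\|u\|\le1$, so that $\int U|u|^p\,dx\le C$ by Hardy's inequality. Let $D:=B_{2R}\setminus B_R$, with $R$ near $z$. If $p\beta\le q\le p$, then $K\le CR^{\alpha+\gamma(q/p-\beta)}U^{q/p}$ on $D$. H\"older's inequality gives
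\[
\int_DK|u|^q\,dx\le CR^{\alpha+\gamma(q/p-\beta)+N(1-q/p)}=CR^{e_z(q)}.
\]
If $q>p$, then we use $K\le CR^{\alpha+(1-\beta)\gamma}U$ on $D$ and (\ref{pointwise}) to get
\[
\int_DK|u|^q\,dx\le CR^{\alpha+(1-\beta)\gamma-(q-p)\nu_{**}(\gamma)}=CR^{e_z(q)}.
\]
Now $\Phi(t)\le t^q$. Summing over dyadic $R$, we see that the contribution to $\Psi(u)$ of a small neighbourhood of $z$ is uniformly small on the unit ball. On the remaining annulus, $K$ is integrable, and a weakly null sequence tends to zero boundedly and pointwise. Lemma \ref{LEM:modular} then yields compactness.

\smallskip
\emph{Necessity.} Since $\nu_{**}(\gamma)-\nu_*(\gamma)=(\gamma-p)/p^2$, the sets
\begin{align*}
\Pi_0&:=\{(\gamma,\nu):\gamma\ge\gamma_0,\ \nu_*(\gamma)\le\nu\le\nu_{**}(\gamma)\},\\
\Pi_\infty&:=\{(\gamma,\nu):\gamma\le\gamma_\infty,\ \nu_{**}(\gamma)\le\nu\le\nu_*(\gamma)\}
\end{align*}
are nonempty convex polyhedra. Fix $z$ and $(\gamma,\nu)\in\Pi_z$. Between $1$ and $z$ take $V=r^{-\gamma}$ and $K=r^{\alpha_z-\beta_z\gamma}$. Towards the other end $z'$ use the same formulas with $\alpha_{z'},\beta_{z'},\gamma_{z'}$. These potentials satisfy $(\mathbf H)$.

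For $R$ near $z$, the number $w:=R^{p\nu+\gamma-N+1}$ lies in $[R^{\gamma/p},R]$. Fix $\chi\in C_{\mathrm c}^\infty((0,1))$ equal to $1$ on $[\frac13,\frac23]$, and put $u_R(r):=R^{-\nu}\chi((r-R)/w)$. Then
\[
\|u_R\|^p\le CR^{N-1-p\nu}w\,(w^{-p}+R^{-\gamma})\le C,\qquad
\Psi(u_R)\ge c\min_{i=1,2}R^{e_z(q_i;\gamma,\nu)},
\]
and $u_R\rightharpoonup0$ as $R\to z$. Let $s=1$ if $z=0$ and $s=-1$ if $z=\infty$. Compactness for all potentials in the class thus implies that $\max_is\,e_z(q_i;\gamma,\nu)>0$ at every point of $\Pi_z$. In other words, the origin does not belong to
\[
\big\{\big(s\,e_z(q_1;\gamma,\nu),\,s\,e_z(q_2;\gamma,\nu)\big):(\gamma,\nu)\in\Pi_z\big\}+[0,+\infty)^2.
\]
This set is a convex polyhedron, hence closed. So some linear form has a positive infimum on it. The coefficients of the form are necessarily nonnegative, and we normalize their sum to $1$. As $e_z(q;\gamma,\nu)$ is affine in $q$, we obtain one exponent $q\in[q_1,q_2]$ such that $s\,e_z(q;\gamma,\nu)>0$ on all of $\Pi_z$.

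Taking $\gamma=\gamma_z$ gives $s\,e_z(q)>0$. Finally,
\[
e_z(q;\gamma,\nu_*(\gamma))=\alpha_z+N(1-q/p)+(q/p-\beta_z)\gamma,
\]
and letting $s\gamma\to+\infty$ gives $q\ge p\beta_z$. Hence $q\in\mathcal I_z$.
\end{proof}

\section{Appendix}

\noindent\emph{Density of smooth functions.} In \cite{BGR1} the radial space is defined as the closure of the smooth, compactly supported radial functions of finite norm. We check that this closure is $\Wr$.

Enumerate the components of $\Omega$ and fix a point in each. Let $d$ denote the distance from that point in the metric $dr/\delta$. Put $\chi_n:=\min\{1,(n-d)^+\}$ on the first $n$ components and $\chi_n:=0$ elsewhere. Then $\chi_n$ has compact support in $\Omega$ and $|\chi_n'|\le1/\delta$. Near any given point of $\Omega$, $\chi_n=1$ for large $n$.

Let $u\in\Wr$. Both $u$ and $u'$ vanish almost everywhere outside $\Omega$. By Lemma \ref{LEM:Hardy} and dominated convergence, $\chi_nu\to u$ in $\Wr$. The mollifications of $\chi_nu$ in the variable $r$ converge uniformly and in $W^{1,p}$, with supports in a fixed compact subset of $\Omega$. Since $V\in L^1_{\mathrm{loc}}(\Omega)$, they converge in $\Wr$.

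\medskip
\noindent\emph{Proof of (\ref{regular}).} Put $h:=U^{-1/p}\le r$. For $\varepsilon\le1/2$ and $t=\varepsilon h(r)$ we have $t^{p-1}\int_{r-t}^{r+t}V\,ds\le C\varepsilon^p$. Hence $\delta\ge ch$. Conversely, (\ref{U}) gives $\delta^{p-1}\min\{\delta,h\}h^{-p}\le C$, so $\delta\le Ch$.

Since $\delta$ changes by a bounded factor on $I(r)$, so does $h$. Any point of $I(r)$ is therefore reached from $r$ in a bounded number of steps, along each of which $K$ changes by a bounded factor. Thus $k\asymp r^{N-1}\delta K$, and (\ref{regular}) follows by substitution.

\begin{thebibliography}{99}

\bibitem{APS} Azzollini, A., Pomponio, A., Secchi, S.: On the embedding of weighted Sobolev spaces with applications to a planar nonlinear Schr\"odinger equation. arXiv:2412.10067

\bibitem{BGR1} Badiale, M., Guida, M., Rolando, S.: Compactness and existence results in weighted Sobolev spaces of radial functions, Part I: Compactness. arXiv:1403.3803

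\bibitem{BGR2} Badiale, M., Guida, M., Rolando, S.: Compactness and existence results in weighted Sobolev spaces of radial functions, Part II: Existence. arXiv:1506.00056

\bibitem{BGRp} Badiale, M., Guida, M., Rolando, S.: Compactness results for the $p$-Laplace equation. arXiv:1510.03879

\bibitem{BGRA} Badiale, M., Guida, M., Rolando, S.: Compactness and existence results for quasilinear elliptic problems with singular or vanishing potentials. arXiv:1912.07537

\bibitem{BPR} Badiale, M., Pisani, L., Rolando, S.: Sum of weighted Lebesgue spaces and nonlinear elliptic equations. NoDEA \textbf{18}, 369--405 (2011)

\bibitem{BRS} Bernini, F., Rolando, S., Secchi, S.: Compact embeddings for weighted fractional Sobolev spaces and applications to nonlinear Schr\"odinger equations. arXiv:2308.02311

\bibitem{BK} Bloom, S., Kerman, R.: Weighted $L_\Phi$ integral inequalities for operators of Hardy type. Studia Math. \textbf{110}, 35--52 (1994)

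\bibitem{BM} Bonheure, D., Mercuri, C.: Embedding theorems and existence results for nonlinear Schr\"odinger--Poisson systems with unbounded and vanishing potentials. J. Differential Equations \textbf{251}, 1056--1085 (2011)

\bibitem{CM} Cianchi, A., Maz'ya, V.: Sobolev embeddings into Orlicz spaces and isocapacitary inequalities. Trans. Amer. Math. Soc. \textbf{376}, 91--121 (2023)

\bibitem{DZ} Dedagich, F., Zabreiko, P.P.: On superposition operators in $l_p$ spaces. Siberian Math. J. \textbf{28}, 63--73 (1987)

\bibitem{Lai} Lai, Q.: Weighted modular inequalities for Hardy type operators. Proc. London Math. Soc. \textbf{79}, 649--672 (1999)

\bibitem{Maz06} Maz'ya, V.: Conductor inequalities and criteria for Sobolev type two-weight imbeddings. J. Comput. Appl. Math. \textbf{194}, 94--114 (2006)

\bibitem{Maz} Maz'ya, V.: Sobolev spaces with applications to elliptic partial differential equations, 2nd edition. Springer, Heidelberg (2011)

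\bibitem{MN} Maz'ya, V., Netrusov, Yu.: Some counterexamples for the theory of Sobolev spaces on bad domains. Potential Anal. \textbf{4}, 47--65 (1995)

\bibitem{Mihula} Mihula, Z.: Compact Sobolev embeddings of radially symmetric functions. arXiv:2503.05922

\bibitem{MO} Mynbaev, K.T., Otelbaev, M.: Weighted function spaces and the spectrum of differential operators (Russian). Nauka, Moscow (1988)

\bibitem{Oinarov} Oinarov, R.: On weighted norm inequalities with three weights. J. London Math. Soc. \textbf{48}, 103--116 (1993)

\bibitem{PS} Prokhorov, D.V., Stepanov, V.D.: On inequalities with measures of Sobolev embedding type on open sets of the real axis (Russian). Sibirsk. Mat. Zh. \textbf{43}, no.~4 (2002)

\bibitem{Rabier} Rabier, P.J.: Embeddings of weighted Sobolev spaces and generalized Caffarelli--Kohn--Nirenberg inequalities. arXiv:1106.4874

\bibitem{Shragin} Shragin, I.V.: Conditions for the embedding of classes of sequences and their consequences (Russian). Mat. Zametki \textbf{20}, 681--692 (1976)

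\bibitem{ST} Su, J., Tian, R.: Weighted Sobolev type embeddings and coercive quasilinear elliptic equations on $\R^N$. Proc. Amer. Math. Soc. \textbf{140}, 891--903 (2012)

\bibitem{SWW} Su, J., Wang, Z.-Q., Willem, M.: Weighted Sobolev embedding with unbounded and decaying radial potentials. J. Differential Equations \textbf{238}, 201--219 (2007)

\end{thebibliography}
\end{document}
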